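\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\PF{\mathsf{PF}}
\DeclareMathOperator\res{res}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{On the type of numerical semigroups with six generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a numerical semigroup is the number of its pseudo-Frobenius numbers. Moscariello and Stamate asked whether the type of an almost symmetric, or nearly Gorenstein, numerical semigroup is bounded in terms of its number of generators. This was known for at most five generators. Our main result settles the case of six generators, in a stronger form: the type of any numerical semigroup with at most six generators is bounded by a function of its residue. The proof shows that a large type forces a long linear family of factorizations, and then rules out such a family using weighted factorization lengths and an Euler characteristic count.
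\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A numerical semigroup is a submonoid $S=\langle n_1,\ldots,n_e\rangle$ of $\ZZ_{\ge0}$ with finite complement. Its type $\mathsf t(S)$ equals the Cohen--Macaulay type of the monomial curve $(t^{n_1},\ldots,t^{n_e})$. The type is at most $2$ when $e\le3$ \cite{herzog}, but an example of Backelin shows that it is unbounded when $e=4$ \cite{fgh}. We refer to \cite{book} for general background.

This paper concerns semigroups that are close to being symmetric, that is, close to having type $1$. Two such classes have been studied extensively: the \emph{almost symmetric} semigroups of Barucci and Fr\"oberg \cite{bf}, and the larger class of \emph{nearly Gorenstein} semigroups of Herzog, Hibi and Stamate \cite{trace}. The latter are the semigroups whose \emph{residue} $\res(S)$, the colength of the trace of the canonical ideal, is at most $1$. The following question appears in \cite[Question~13]{mo4} for the first class, and is part of a question of Stamate \cite{stamate} for both; see \cite[Section~5]{survey}.

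\begin{question}\label{q:main}
For fixed $e$, is the type of an almost symmetric, or nearly Gorenstein, numerical semigroup with $e$ generators bounded?
\end{question}

For $e=4$ the type is at most $3$. This is due to Moscariello \cite{mo4} in the almost symmetric case, and to Moscariello and Strazzanti \cite{ms4} in the nearly Gorenstein case. For $e=5$, Moscariello \cite{mo5} obtained the bound $473$ for almost symmetric semigroups, and boundedness was extended to nearly Gorenstein semigroups in \cite{ms5}. The method of \cite{mo5} breaks down for $e=6$, and that paper illustrates the difficulty with a semigroup of type $14$ that has seven pseudo-Frobenius numbers in arithmetic progression.

We answer Question~\ref{q:main} affirmatively for $e=6$, for both classes. This is the case $r=1$ of the following theorem.

\begin{thm}\label{t:main}
For each $r\ge1$ there is a constant $C(r)$ such that every numerical semigroup $S$ with at most six generators and $\res(S)\le r$ satisfies $\mathsf t(S)\le C(r)$.
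\end{thm}

For $r\ge2$, the statement appears to be new for four and five generators as well. Our proof does not give a value for $C(r)$, and it does not address seven or more generators.

\begin{remark}\label{r:idea}
Part of the strategy resembles that of Kerstetter and O'Neill \cite{ko}. For a linear family of semigroups, they sort factorizations by a weighted length suited to the family. Once the parameter is large, a long factorization can be traded for one that uses a prescribed generator, and this tightly constrains the relations that change weighted length \cite[Theorem~4.3]{ko}. We work with a linear family of factorizations inside a single semigroup. Neither the family nor the weights are given in advance, so both must be extracted from the assumption that the type is large.
\end{remark}

After some background in Section~\ref{sec:background}, we produce the linear family in Section~\ref{sec:linear} and show that it splits the generators into three pairs (Theorem~\ref{t:pairs}). In Section~\ref{sec:weighted} we attach a weighted length to each pair and prove that short relations nearly preserve all three (Theorem~\ref{t:weighted}). Section~\ref{sec:euler} shows that the step of the family must then be an unexpectedly short combination of the generators (Theorem~\ref{t:short}), and Section~\ref{sec:type} finds a family for which this is impossible. We end with Moscariello's example, in which the three pairs can be seen explicitly.

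\section{Numerical semigroups and the residue}\label{sec:background}

In this section, we enlarge the set of pseudo-Frobenius numbers to a set defined purely by the existence of factorizations. Throughout, $S$ is minimally generated by $n_1,\ldots,n_e$ with $e\ge2$, and $F=\max(\ZZ\setminus S)$ is its Frobenius number.

\begin{defn}
Define $\pi:\ZZ^e\to\ZZ$ by $\pi(w)=\sum_i w_in_i$. An \emph{expression} of $z\in\ZZ$ is a vector $w$ with $\pi(w)=z$. A \emph{factorization} is an expression with non-negative entries, and a \emph{relation} is an expression of $0$. We write $w=w^+-w^-$ for the decomposition into positive and negative parts, and set $|w|=w^++w^-$. The \emph{size} of $w$ is $\|w\|=\pi(|w|)$. Vectors are compared entrywise.
\end{defn}

\begin{defn}
The set of \emph{pseudo-Frobenius numbers} of $S$ is
$$\PF(S)=\{f\in\ZZ\setminus S: f+n_i\in S\text{ for all }i\},$$
and the \emph{type} of $S$ is $\mathsf t(S)=|\PF(S)|$. The \emph{trace} $\tr(S)$ consists of those $s\in S$ for which some $f'\in\PF(S)$ satisfies $s+f'-f\in S$ for all $f\in\PF(S)$. The \emph{residue} is $\res(S)=|S\setminus\tr(S)|$, and $S$ is \emph{nearly Gorenstein} if $\res(S)\le1$. Lastly, $S$ is \emph{almost symmetric} if $F-f\in\PF(S)$ for every $f\in\PF(S)\setminus\{F\}$ (see \cite{nari}). Taking $f'=F$ shows that almost symmetric semigroups are nearly Gorenstein.
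\end{defn}

\begin{remark}
The canonical module of the semigroup ring $\Bbbk[S]$ is the fractional ideal generated by the monomials $t^{-f}$ with $f\in\PF(S)$. Its trace ideal is spanned by the monomials with exponent in $\tr(S)$, so $\res(S)$ is the colength of this ideal \cite{residue}.
\end{remark}

\begin{notation}\label{n:X}
Fix $r\ge1$ with $\res(S)\le r$. One of $0,n_i,\ldots,rn_i$ lies in $\tr(S)$, and $\tr(S)+S\subset\tr(S)$, so $rn_i\in\tr(S)$. Choose $F_i\in\PF(S)$ with $rn_i+F_i-f\in S$ for all $f\in\PF(S)$. The \emph{companions of index $i$} of an integer $z$ are
$$\alpha_i(z)=z+rn_i\qquad\text{and}\qquad\beta_i(z)=F_i-z+rn_i.$$
Let $X$ be the finite set of integers all $2e$ of whose companions lie in $S$.
\end{notation}

\begin{lemma}\label{l:basic}
The following hold.
\begin{enumerate}[(a)]
\item We have $\PF(S)\subset X$, and $F-rn_i\le F_i\le F$ for each $i$.
\item If $z\notin S\cup X$, then $F_i-z\in S$ for some $i$.
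\item If $z\in X$ and $s\in S$ is nonzero, then $z+2rs\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\notin S$, then $f-y\in S$ for some $f\in\PF(S)$, so $\beta_i(y)\in S$ for all $i$. Applying this to pseudo-Frobenius numbers, and in particular to $F$, proves~(a). In~(b), it follows that some $\alpha_i(z)\notin S$, and hence $F_i-z=\beta_i(\alpha_i(z))\in S$. For~(c), choose $i$ with $s-n_i\in S$ and note that
$\alpha_i(z)+\beta_i(z+2rs)+2r(s-n_i)=F_i\notin S$.
\end{proof}

\begin{defn}
The \emph{rows of index $i$} of $z\in X$ are the sets
$$A_i(z)=\{k:\alpha_i(z)-2rn_k\in S\}\quad\text{and}\quad B_i(z)=\{k:\beta_i(z)-2rn_k\in S\}.$$
\end{defn}

The next lemma is a version of the restriction on the zeros of row-factorization matrices found in \cite{mo4,ms4}.

\begin{lemma}\label{l:rows}
If $z\in X$, then $i\notin A_i(z)\cup B_i(z)$. Moreover, $j\in A_i(z)$ and $i\in B_j(z)$ cannot both hold.
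\end{lemma}

\begin{proof}
Both claims follow from $\alpha_i(z)+\beta_j(z)-rn_i-rn_j=F_j\notin S$.
\end{proof}

\section{Linear families of factorizations}\label{sec:linear}

We prove Theorem~\ref{t:main} by contradiction. The argument compares many quantities that grow at unrelated rates along a sequence of semigroups, so it is convenient to pass to an ultraproduct. We use only transfer, overspill and internal induction, for which see \cite{goldblatt}.

\begin{notation}\label{n:ultra}
Until Theorem~\ref{t:main} is proved, suppose that it fails for some $r$. Choose a sequence of semigroups of residue at most $r$, with a common number $e\le6$ of generators, whose types tend to infinity. Let $S\subset{}^*\ZZ$ be its ultraproduct along a nonprincipal ultrafilter. Section~\ref{sec:background} applies to $S$ by transfer, and $|X|$ is an infinite element of ${}^*\ZZ$ by Lemma~\ref{l:basic}(a).

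From now on, ``integer'' means an element of ${}^*\ZZ$, and ordinary integers are called \emph{finite}. We write $x\lesssim y$ if $|x|\le Cy$ for some finite $C>0$, and $x\ll y$ if $C|x|\le y$ for every finite $C$. For vectors, $w=O(V)$ and $w=o(V)$ mean that $w_i\lesssim V_i$, respectively $w_i\ll V_i$, for every $i$. A statement holds for \emph{small infinite} $q$ if it holds for all positive infinite $q$ below some infinite bound.
\end{notation}

\begin{defn}
A \emph{certificate} of $z\in X$ is a list of factorizations of its $2e$ companions. A \emph{linear family} with \emph{center} $f$, \emph{step} $d\ne0$ and \emph{radius} $q$ is a pair of integer vectors $\mathbf a,\mathbf u$ such that $\mathbf a+j\mathbf u$ is a certificate of $f+jd$ whenever $|j|\le q$.
\end{defn}

Linear families arise from a congruence argument that is standard for lattice points in convex sets (compare \cite{doignon}).

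\begin{lemma}\label{l:pigeon}
Given certificates of more than $(2q)^{72}$ elements of $X$, two of them, say those of $z$ and $z'$, are the ends of a linear family with radius $q$, center $(z+z')/2$ and step $(z'-z)/(2q)$.
\end{lemma}

\begin{proof}
A certificate has $2e^2\le72$ entries, so two of the certificates are congruent modulo $2q$. Divide the segment between them into $2q$ equal parts.
\end{proof}

\begin{thm}\label{t:pairs}
Suppose $\mathbf a,\mathbf u$ is a linear family with center $f$, step $d$ and infinite radius $q$. Then $e=6$. Moreover, there are a partition of $\{1,\ldots,6\}$ into pairs $P_1,P_2,P_3$, indexed modulo $3$, and expressions $v_m$ of $d$ supported on $P_m$, such that
\begin{enumerate}[(a)]
\item $\|v_m\|\lesssim\min(f,F-f)/q$ for each $m$; and
\item if $i\in P_m$, then each of the two factorizations of index $i$ in $\mathbf a$ has both entries on $P_{m+1}$ infinite, and its part outside $P_{m+1}$ has size $\lesssim\max_l\|v_l\|$.
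\end{enumerate}
\end{thm}

\begin{proof}
For each of the $2e$ rows $R$ of $f$, let $a_R$ and $u_R$ be the corresponding components of $\mathbf a$ and $\pm\mathbf u$, with the sign chosen so that $\pi(u_R)=d$. Then $a_R\ge q|u_R|$, so $\supp u_R\subset R$. By Lemma~\ref{l:basic}(c), neither $d$ nor $-d$ lies in $S$. Thus every expression of $d$ has entries of both signs, and $|R|\ge2$.

We begin with a trade. Suppose $w$ is an expression of $d$ with $w^-\le|u_R|$, and let $t=\lfloor q/2\rfloor$. Then $a_R+t(w-u_R)\ge tw^+$ is a factorization of $\pi(a_R)$, so
\begin{equation}\label{eq:trade}
\supp w\subset R\qquad\text{and}\qquad\|w\|\lesssim\pi(a_R)/q.
\end{equation}
The same holds if $w^+\le|u_R|$, by subtracting $t(w-u_R)$ instead.

Call an index \emph{solitary} for $R$ if it alone supports $u_R^+$ or $u_R^-$. Every row with at most three elements has a solitary index. We claim the following.
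\begin{itemize}
\item[$(\star)$] If a solitary index $s$ for $R$ lies in a row $P$ with $|P|=2$, then $P\subset R$, and $d$ has an expression on $P$ of size $\lesssim\pi(a_R)/q$.
\end{itemize}
Indeed, if $|u_P|_s\le|u_R|_s$, then \eqref{eq:trade} applies to $w=u_P$. Otherwise it applies to the row $P$ and $w=u_R$, so $\supp u_R=P$ and $u_R$ is the desired expression. In particular, two rows with two elements are equal or disjoint.

By Lemma~\ref{l:rows},
\begin{equation}\label{eq:budget}
\sum_i\big(|A_i|+|B_i|\big)\le e(e-1),
\end{equation}
and equality means that $j\in A_i$ or $i\in B_j$ for all $i\ne j$. This forces $e\ge5$. If $e=5$, then equality holds and every row has two elements, so some index $i$ lies in no row. Equality then gives $|A_i|=4$, a contradiction. Hence $e=6$, and at least six rows have two elements. Extend the two-element rows to a partition $P_1,P_2,P_3$ into pairs, which we call blocks.

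Next we show that, after relabeling the blocks and possibly exchanging the letters $A$ and $B$,
\begin{equation}\label{eq:start}
P_3\subset B_j\quad\text{for both }j\in P_2.
\end{equation}
For $m\ne m'$, let
$$N(m,m')=\#\{i\in P_m:A_i=P_{m'}\}+\#\{j\in P_{m'}:B_j=P_m\}.$$
These six numbers sum to the number of two-element rows. By Lemma~\ref{l:rows}, at most one summand in each is nonzero. If some $N(m,m')=2$, we may therefore assume $A_i=P_2$ for both $i\in P_1$. Then for $j\in P_2$ the row $B_j$ misses $P_1\cup\{j\}$. Since two-element rows are blocks, \eqref{eq:start} follows.

Otherwise every $N(m,m')=1$. Then equality holds in \eqref{eq:budget} and all rows have at most three elements. If some block $P_m=\{i,i'\}$ were not a row, the four numbers $N(m,m')$ and $N(m',m)$ would force $A_i,A_{i'},B_i,B_{i'}$ all to be blocks. This would give $i'\notin A_i$ and $i\notin B_{i'}$, contrary to equality in \eqref{eq:budget}. So every block is a row, and by $(\star)$ every row contains a block. Label the blocks so that $P_2\subset A_i$ for some $i\in P_1$. For $j\in P_2$ the row $B_j$ misses $i$ and $j$, and again \eqref{eq:start} follows.

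If $P_m\subset B_j$ for both $j\in P_{m-1}$, then for $i\in P_m$ the row $A_i$ misses $P_{m-1}\cup\{i\}$, and so contains $P_{m+1}$. The same is true with $A$ and $B$ exchanged. Starting from \eqref{eq:start} and going around the three blocks twice, we obtain
$$P_{m+1}\subset R\subset(P_m\cup P_{m+1})\setminus\{i\}$$
for both rows $R$ of each index $i\in P_m$.

Writing $P_m=\{i,i'\}$, one of $A_i$ and $B_{i'}$ now equals $P_{m+1}$, so every block is a row. By $(\star)$, the solitary indices of a row $R$ of index $i$ lie in $P_{m+1}$. Hence $P_{m+1}\subset\supp u_R$, and the entries of $a_R$ on $P_{m+1}$ are infinite. Let $v_m$ be an expression of $d$ on $P_m$ of least size. Applying $(\star)$ to both rows of each index gives
$$\max_i n_i\le\max_m\|v_m\|\lesssim\big(\min(f,F-f)+r\max_i n_i\big)/q,$$
which proves~(a). Finally, the entries of $a_R$ outside $R$ are less than $2r$. Its entry at $i'$ is less than $4r|v_m|_{i'}$, since otherwise one of $a_R\pm2r(v_m-u_R)$ would be a factorization showing $i\in R$. This proves~(b).
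\end{proof}

\section{Weighted lengths of relations}\label{sec:weighted}

In this section, we spread the structure of Theorem~\ref{t:pairs} over a positive proportion of $X$. We then prove two results about it: Theorem~\ref{t:weighted} restricts short relations, and Corollary~\ref{c:newstep} allows us to change the step.

\begin{notation}\label{n:Y}
Choose a certificate for each element of $X$. A set $\mathcal C$ of at least $2^{-72}|X|$ of these certificates are congruent modulo $2$. Applying Lemma~\ref{l:pigeon} to $\mathcal C$ with a small infinite even $q$ gives a linear family $\mathbf a_0,\mathbf u$ in which $\mathbf a_0$ lies in the same class modulo $2$. Let $f_0$ be its center, fix the pairs $P_m$ given by Theorem~\ref{t:pairs}, and put
$$\Omega=\min(f_0,F-f_0).$$
Then $n_i\ll\Omega$ for all $i$. Let $Y\subset X$ be the set of integers certified by the midpoints $(\mathbf a+\mathbf a_0)/2$ with $\mathbf a\in\mathcal C\cup\{\mathbf a_0\}$. Then $f_0\in Y$ and $|X|\lesssim|Y|$. Since $X\subset[-rn_1,F+rn_1]$, we also have $f,F-f\ge\Omega/3$ for all $f\in Y$.
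\end{notation}

\begin{defn}
A factorization $c$ is \emph{heavy on $P_m$} if $c_kn_k\ge\Omega/100$ for some $k\in P_m$. An integer $z$ is \emph{cyclic} if $z\in X$ and, for all $m$ and $i\in P_m$, both companions of index $i$ have a factorization heavy on $P_{m+1}$, and both rows of index $i$ miss $P_{m-1}$.

A \emph{frame} consists of an integer $d\ne0$ and expressions $v_m$ of $d$ supported on $P_m$, such that $\|v_m\|\ll\Omega$ for each $m$, and $f+jd$ is cyclic for all $f\in Y$ and finite $j$. Its \emph{box} is the vector $V=|v_1|+|v_2|+|v_3|$.
\end{defn}

Being heavy and being cyclic are internal properties. Every factorization of an integer $\ge\Omega/10$ is heavy on some pair. In a frame, the two entries of $v_m$ have opposite signs by Lemma~\ref{l:basic}(c), so all entries of $V$ are positive.

\begin{lemma}\label{l:frame}
A frame exists.
\end{lemma}

\begin{proof}
Take $d$ and the $v_m$ from the family $\mathbf a_0,\mathbf u$. For $f\in Y$ and finite $j$, the integer $f+jd$ has a certificate $(\mathbf a+\mathbf a_0)/2+j\mathbf u\ge\mathbf a_0/3$. By Theorem~\ref{t:pairs}(b), its factorizations of index $i\in P_m$ are heavy on $P_{m+1}$, and the corresponding rows contain $P_{m+1}$. These rows then miss $P_{m-1}$ by Lemma~\ref{l:rows}.
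\end{proof}

For the rest of this section and the next, fix an arbitrary frame.

\begin{lemma}\label{l:merge}
Let $h$ be a companion of some $f\in Y$ with index in $P_{m-1}$, and let $c$ be heavy on $P_{m'}$ with $m'\ne m$. For each finite $K\ge1$, the integer $h+\pi(c)$ has a factorization that is at least $KV$ on $P_m\cup P_{m'}$ and at least $c$ on the third pair.
\end{lemma}

\begin{proof}
Choose the sign $\epsilon$ so that $\epsilon v_{m'}$ is negative at a heavy entry of $c$. Then $c+s\epsilon v_{m'}\ge KV$ on $P_{m'}$ for all finite $s\ge K$. The integer $h-2K\epsilon d$ is a companion of one of $f\pm2Kd$, so it has a factorization $b$ heavy on $P_m$. For a suitable sign $\epsilon'$, we have $b+K\epsilon'v_m\ge KV$ on $P_m$. Add these two vectors, with $s=2K-K\epsilon\epsilon'$.
\end{proof}

\begin{defn}
The \emph{$m$-th weighted length} of a vector $w$ is
$$\ell_m(w)=\sum_{i\in P_m}w_i/V_i.$$
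All three weighted lengths vanish on $v_1$, $v_2$ and $v_3$.
\end{defn}

\begin{thm}\label{t:weighted}
If $w$ is a relation with $w^-=O(V)$, then $w=O(V)$ and each $\ell_m(w)$ is infinitesimal.
\end{thm}

\begin{proof}
Suppose $\ell_m(w)$ is positive and not infinitesimal. Passing to a finite multiple of $w$, we may assume $\ell_m(w)\ge2r+1$. After adding a finite multiple of the relation $v_m-v_{m+1}$, we may assume that both entries of $w$ on $P_m$ are at least $r$. We still have $w^-=O(V)$.

Choose $i\in P_m$ and $k\in P_{m+1}$. By Lemma~\ref{l:merge}, the integer
$$\alpha_i(f_0)+\beta_k(f_0)=F_k+rn_i+rn_k$$
has a factorization that is at least $KV$ outside $P_m$, for any finite $K$. For large $K$, adding $w$ yields a factorization with all entries at least $r$. Hence $F_k\in S$, a contradiction.

Thus each $\ell_m(w)$ is negative or infinitesimal, which implies $w=O(V)$. The same argument now applies to $-w$.
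\end{proof}

The next lemma gives a criterion for a translate of a cyclic integer to be cyclic.

\begin{lemma}\label{l:step}
Let $f$ be cyclic with $f,F-f\ge\Omega/4$, and let $\theta\ll\Omega$. Suppose that whenever $h$ is a companion of $f$ with index in $P_{m-1}$ and $c$ is heavy on $P_{m'}$ with $m'\ne m$, each of $h+\pi(c)\pm\theta$ has a factorization that is at least $2r$ on $P_m\cup P_{m'}$ and at least $c$ on the third pair. Then $z=f+\theta$ is cyclic.
\end{lemma}

\begin{proof}
Suppose $c$ is heavy on $P_{m'}$ with $m'\ne m$, and $c_k\ge r$ for some $k\in P_{m-1}$. Let $i\in P_m\cup P_{m'}$. Apply the hypothesis to $\beta_k(f)$ and $\alpha_k(f)$, and subtract $rn_k+rn_i$. This gives
$$F_k-z-rn_i+\pi(c)\in S\qquad\text{and}\qquad z-rn_i+\pi(c)\in S.$$
Since no $F_j$ lies in $S$, we conclude that
\begin{equation}\label{eq:forbid}
\pi(c)\notin\{z,\ F_1-z,\ \ldots,\ F_6-z,\ \alpha_i(z),\ \beta_i(z)\}.
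\end{equation}

The integers listed in \eqref{eq:forbid} exceed $\Omega/10$, so each of their factorizations has a heavy entry, and that entry is infinite. Taking $m'=m-1$ shows that neither $z$ nor any $F_j-z$ lies in $S$. Thus $z\in X$ by Lemma~\ref{l:basic}(b).

Now let $c$ be any factorization of a companion of $z$ with index $i\in P_l$. Taking $m'=l$ and $m=l+1$ in \eqref{eq:forbid} shows that $c$ is not heavy on $P_l$. It is therefore heavy on some $P_{m'}$ with $m'\ne l$. Taking $m=l$ shows that its entries on $P_{l-1}$ are less than $r$, and hence $m'=l+1$. So $z$ is cyclic.
\end{proof}

\begin{cor}\label{c:newstep}
Suppose that, on each union of two pairs, $\theta$ has an expression that is $O(V)$.
\begin{enumerate}[(a)]
\item The integer $f+j\theta$ is cyclic for all $f\in Y$ and finite $j$.
\item For small infinite $q$, there is an $s$ with $1\le s\le(2q)^{72}$ such that $s\theta$ has an expression of size $\lesssim\Omega/q$ on each pair $P_m$.
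\end{enumerate}
\end{cor}

\begin{proof}
Part~(a) follows from Lemmas~\ref{l:merge} and~\ref{l:step}. For~(b), we may assume $\theta\ne0$. By overspill, for small infinite $q$ we have $(2q)^{73}\theta\ll\Omega$, and $f_0+j\theta$ is cyclic for $0\le j\le(2q)^{73}$. Apply Lemma~\ref{l:pigeon} to those of these integers with $2q\mid j$. We obtain a linear family of radius $q$ and step $s\theta$, where $1\le s\le(2q)^{72}$. Its center $z$ is cyclic and satisfies $\min(z,F-z)\lesssim\Omega$.

Theorem~\ref{t:pairs} gives the required expressions on the pairs $P'_m$ of some partition, and it remains to identify this partition. Any $i\in P'_1$, $j\in P'_2$ and $k\in P'_3$ satisfy $j\in A_i(z)$, $k\in A_j(z)$ and $i\in A_k(z)$. Since $z$ is cyclic, each step of the cycle $i\to j\to k\to i$ either stays in a pair $P_m$ or advances to $P_{m+1}$. Three indices cannot share a pair, so all three steps advance. Thus indices in different pairs $P'_m$ lie in different pairs $P_m$, and the two partitions coincide.
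\end{proof}

\section{Divisor complexes and short expressions}\label{sec:euler}

The main result of this section is Theorem~\ref{t:short}. We attach to each integer a simplicial complex on three vertices, modeled on the squarefree divisor complexes of \cite{bh}. Few of these complexes have nonzero Euler characteristic (Lemma~\ref{l:few}), but such complexes, or elements of $X$, occur throughout a neighborhood of $Y$ (Lemma~\ref{l:many}).

\begin{notation}
Let $\xi_m=\pi(v_m^-)$ and $\eta_m=\pi(v_m^+)=\xi_m+d$, and let
$$W=\{\pi(w):0\le w_i<V_i\text{ for all }i\}.$$
Every $y\in S$ has a \emph{decomposition} as an element of $W$ plus some terms $\xi_m$ and some terms $\eta_m$. If there are $p$ terms of the first kind and $p'$ of the second, then
\begin{equation}\label{eq:slide}
y+jd\in S\qquad\text{for }-p'\le j\le p.
\end{equation}
Let $S_k=\{y:y,y+d,\ldots,y+kd\in S\}$, and write $\xi_M=\sum_{m\in M}\xi_m$. Since $S_k+\xi_m\subset S_{k+1}$, the family
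$$\Delta_z=\{M\subset\{1,2,3\}:z-\xi_M\in S_{3-|M|}\}$$
is closed under taking subsets. Put
$$\chi(z)=\sum_{M\in\Delta_z}(-1)^{|M|}\qquad\text{and}\qquad Z=X\cup\{z:\chi(z)\ne0\}.$$
\end{notation}

\begin{lemma}\label{l:few}
We have $|Z|\le C_0(|W|+|X|)$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
For large $L$, the number of $z\le L$ with $z-\xi_M\in S_k$ is
$$|S\cap[0,L]|-\xi_M-|S\setminus S_k|.$$
The first two terms cancel in the alternating sum over $M$. Writing $\nu_k=|S_{k-1}\setminus S_k|$, we obtain
$$\sum_z\chi(z)=-\nu_1+2\nu_2-\nu_3.$$
Now $\nu_k$ counts the $y$ with $y+d\notin S$ and $y,y-d,\ldots,y-(k-1)d\in S$. So $\nu_2\ge\nu_3$, while $\nu_1-\nu_2$ counts the $y\in S$ with $y+d,y-d\notin S$. These lie in $W$ by \eqref{eq:slide}, and hence $\sum_z\chi(z)\ge-|W|$.

It therefore suffices to bound the number of $z$ with $\chi(z)>0$. This happens only when $\Delta_z$ is the boundary of the triangle or $\Delta_z=\{\emptyset\}$, and in both cases $\chi(z)=1$. Let $W_2$ be the set of elements having a decomposition with at most two terms of each kind, so that $|W_2|\le100|W|$. Put $E=X\cup\bigcup_i(F_i-W_2)$.

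If $\Delta_z$ is the boundary of the triangle, then $y=z-\xi_1-\xi_2-\xi_3\notin S$, but $y+\xi_m,y+\eta_m\in S$ for all $m$. Either $y\in X$, or some $F_i-y$ lies in $S$. In the latter case its decomposition has no term $\xi_m$ or $\eta_m$, since $F_i\notin S$. Thus $y\in E$.

Suppose $\Delta_z=\{\emptyset\}$, meaning $z\in S_3$ and $z-\xi_m\notin S_2$ for all $m$. Choose decompositions of $z$ and $z+3d$. By \eqref{eq:slide}, the first has at most two terms $\xi_m$ in total, and the second has at most two terms $\eta_m$ in total. There are two cases.

First, suppose that for some $m$ the first decomposition uses $\eta_m$ and the second uses $\xi_m$. Then $z-\xi_m-d$ and $z-\xi_m+3d$ lie in $S$, while $y=z-\xi_m+jd\notin S$ for some $j\in\{0,1,2\}$. If $F_i-y\in S$, then \eqref{eq:slide} and $F_i\notin S$ show that $F_i-y\in W_2$. So $y\in E$, which leaves at most $9|E|$ values of $z$.

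Otherwise, the indices of the terms $\eta_m$ in the first decomposition are disjoint from those of the terms $\xi_m$ in the second. One of these two sets has at most one element, so $z=w+p\eta_m$ or $z=w-3d+p\xi_m$ for some $w\in W_2$, some $m$ and some $p\ge0$. In each form, $w$ and $m$ determine $p$. Indeed, if $z\in S_3$ and $p'\ge1$, then $z+p'\eta_m-\xi_m$ and $z+p'\xi_m-\xi_m$ both lie in $S_2$. This leaves at most $6|W_2|$ values of $z$.
\end{proof}

\begin{lemma}\label{l:many}
Let $\rho=r+6$, and let $z\in Y+W+j_0d$ with $j_0$ finite. Then $Z$ contains one of the integers
$$z(s,j)=z+s_1\xi_1+s_2\xi_2+s_3\xi_3+jd$$
with $|s_m|\le\rho$ for all $m$ and $0\le j\le3(2\rho+1)^3+3$.
\end{lemma}

\begin{proof}
We first decide membership in $S$ at the corners $s\in\{\pm\rho\}^3$. Let $f$ be cyclic, let $k\in P_{m-1}$ be the index supporting $v_{m-1}^-$, and let $h$ be $f$ or $F_k-f$. We claim that
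\begin{equation}\label{eq:corner}
h+a\xi_{m-1}+a\xi_{m+1}-b\xi_m\in S
\end{equation}
for finite $a\ge r$ and $0\le b\le2a-r$. Indeed, $h+r\xi_{m-1}$ has a factorization heavy on $P_m$, so we can subtract either $b\xi_m$ or $b\eta_m$ and remain in $S$. In the second case, we add $d$ to $b$ of the remaining $2a-r$ terms $\xi_{m\pm1}$.

Taking $h=f$ and $a=b=\rho$ in \eqref{eq:corner} shows that $z(s,j)\in S$ at each corner with at least two positive coordinates. For $w\in W$ we have $2(\xi_1+\xi_2+\xi_3)+3d-w\in S$. So taking $h=F_k-f$, $a=\rho-2$ and $b=\rho+2$ shows that, at each corner with at least two negative coordinates, some $F_k-z(s,j)$ lies in $S$. At these corners $z(s,j)\notin S$.

We may assume that no $z(s,j)$ in the given range lies in $X$. Then for each $y=z(s,j)$, either $y$ or some $F_i-y$ lies in $S$. This element is at least $\Omega/4$, so its decomposition has infinitely many terms of one kind. By \eqref{eq:slide}, membership of $y+j'd$ in $S$ is constant either for all finite $j'\ge0$ or for all finite $j'\le0$. Hence, for fixed $s$, membership of $z(s,j)$ in $S$ changes at most once as $j$ runs through its range.

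There are $(2\rho+1)^3$ values of $s$, so we can choose $j$ such that no change occurs between $j$ and $j+3$ for any $s$. The sets $S=S_0,S_1,S_2,S_3$ then agree on all the integers $z(s,j)$. Thus $\chi(z(s,j))$ is the third mixed difference in $s$ of the indicator function of $S$. Its sum over $-\rho<s_m\le\rho$ telescopes to the alternating sum over the eight corners, which is $1-3=-2$. So some $\chi(z(s,j))\ne0$.
\end{proof}

\begin{thm}\label{t:short}
In every frame, $d$ has an expression that is $o(V)$.
\end{thm}

\begin{proof}
By Lemmas~\ref{l:few} and~\ref{l:many}, there is a finite $C$, depending only on $r$, such that every frame satisfies
$$|Y+W+\{0,d,\ldots,Kd\}|\le C(|W|+|X|)$$
for all finite $K$. Apply this to the frame $(Nd;Nv_1,Nv_2,Nv_3)$ with $N$ finite, and write $W'$ for its set $W$. This set contains $0,n_1,\ldots,(N-1)n_1$, and the translates of $Y$ by multiples of $2rn_1$ are disjoint by Lemma~\ref{l:basic}(c). Since $|X|\lesssim|Y|$, we can fix $N$ so that $|Y+W'|\ge2C|X|$. It follows that
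$$|W'+\{0,Nd,\ldots,KNd\}|\le2C|W'|$$
for all finite $K$. By overspill, this holds for an infinite $K$ such that $K\|V\|\ll\Omega$ and $f_0+jd\in X$ for $|j|\le2rNK$.

Some integer therefore has infinitely many representations $\pi(w)+jNd$ with $0\le w\le NV$ and distinct $j\in[0,K]$. Cutting each side of the box $[0,NV]$ into a small infinite number of equal parts, we find two of these vectors $w$ whose difference $u$ is $o(V)$. Choosing the sign of $u$, we have $\pi(u)=kd$ with $1\le k\le NK$.

Let $y=\pi(u^-)$, so that $y$ and $y+kd$ lie in $S$. Lemma~\ref{l:basic}(c) gives $kd\notin S$, so $y\ne0$. We claim that $y+d\in S\cup X$. If not, some $F_i-y-d$ lies in $S$. It is at least $\Omega$, so its decomposition has more than $k$ terms of one kind. Then \eqref{eq:slide} puts $F_i-y$ or $F_i-y-kd$ in $S$, contradicting $F_i\notin S$.

Since $y$ is a nonzero element of $S$, the claim implies that $(r+1)y+d$ has a factorization $c$. Then $u'=c-(r+1)u^-$ is an expression of $d$. By Theorem~\ref{t:weighted}, applied to the relation $u'-v_1$, each $\ell_m(c)$ is infinitesimal. As $c\ge0$, this means $c=o(V)$, and hence $u'=o(V)$.
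\end{proof}

\section{Bounding the type}\label{sec:type}

We now construct a frame that violates Theorem~\ref{t:short}. The first step is to find two pairs that are linked by essentially one short relation.

\begin{defn}
Two distinct pairs $P_m$ and $P_{m'}$ are \emph{rigid} for a frame if the following holds. Whenever $w$ and $w'$ are expressions of the same integer, supported on $P_m$ and $P_{m'}$ respectively, both of size $\ll\Omega$, and at least one of them is $O(V)$, the vector $(w,w')$ is a scalar multiple of $(v_m,v_{m'})$.
\end{defn}

\begin{prop}\label{p:rigid}
For every frame, some two pairs are rigid.
\end{prop}

\begin{proof}
Suppose not. Given two pairs, choose $w,w'$ violating rigidity, and name the pairs so that $w$ is supported on $P_m$ and is $O(V)$.

We claim that we may take $w'\ne O(V)$. If $w'=O(V)$, consider the four ratios of the entries of $(w,w')$ to those of $(v_m,v_{m'})$. They are finite and not all equal. After multiplying $(w,w')$ by a positive integer and subtracting an integer multiple of $(v_m,v_{m'})$, they are finite and two of them differ by at least $1$. By Theorem~\ref{t:weighted}, the two ratios on each pair are infinitely close. Now multiply by a small infinite integer and again subtract a multiple of $(v_m,v_{m'})$. The ratios on $P_m$ can be kept finite and the sizes $\ll\Omega$, while the ratios on $P_{m'}$ become infinite. This proves the claim.

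By Theorem~\ref{t:weighted}, applied to $\pm(w'-w)$, neither $(w')^+$ nor $(w')^-$ is $O(V)$. So the two entries of $w'$ have opposite signs, and both are infinitely larger than the corresponding entries of $V$. If a factorization $b$ is heavy on both $P_m$ and $P_{m'}$, then for large finite $K$ and suitable signs $\epsilon,\epsilon'$, the vectors
$$b+\epsilon K(v_m-v_{m'})+\epsilon'(w'-w)\pm v_{m'}$$
are factorizations of $\pi(b)\pm d$. They are at least $2r$ on $P_m\cup P_{m'}$ and agree with $b$ on the third pair.

This holds for any two pairs, so Lemma~\ref{l:step} applies with $\theta=\pm d$ to \emph{every} cyclic $f$ with $f,F-f\ge\Omega/4$. By internal induction from $f_0$, every $z\equiv f_0\pmod d$ in $[F/8,7F/8]$ is cyclic. Fix such a $z_0$ closest to $F/2$. Negating the frame if necessary, assume $d>0$. Theorem~\ref{t:short} gives $d\ll\|V\|$, so $d\ll\eta_m$ for some $m$.

Let $\Lambda$ be the least common multiple of the two generators indexed by $P_m$. We show that $\Lambda\lesssim F$. Write $P_{m-1}=\{i,i'\}$. For each cyclic $z$, Lemma~\ref{l:rows} shows that $A_i(z)$ or $B_{i'}(z)$ is contained in $P_m$. So $\alpha_i(z)$ or $\beta_{i'}(z)$ has a factorization whose entries outside $P_m$ are less than $2r$. Put $J=\lceil3F/\eta_m\rceil$, so that $Jd\ll F$. Among the cyclic integers $z_0+tJd$ with $t$ finite, two have such factorizations for the same companion that agree outside $P_m$. Subtracting them gives an expression $u$ of $tJd$ on $P_m$, with $t\ge1$ finite and $\pi(u^+),\pi(u^-)\le2F$. Then $u-tJv_m$ is a relation on $P_m$ of size $\lesssim F$, and it is nonzero because $tJ\eta_m\ge3F$. Hence $\Lambda\lesssim F$.

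Finally, let $L$ be the least multiple of $\Lambda$ with $L\ge\eta_m^2/d$, and let $j=\lceil L/\eta_m\rceil$. Then
$$\eta_m\le jd\le\eta_m+\Lambda d/\eta_m+d\ll F.$$
In the sum $jd=(j\eta_m-L)+(L-j\xi_m)$, the first term lies in $[0,\eta_m)$, so the second is positive. Each term is a multiple of a generator, so $jd\in S$. But $z_0$ and $z_0+2rjd$ are both cyclic, which contradicts Lemma~\ref{l:basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Start with the frame of Lemma~\ref{l:frame}. By overspill, multiplying it by a small infinite integer gives another frame, which we denote $(d;v_1,v_2,v_3)$, with box $V$. By Proposition~\ref{p:rigid}, after rotating the labels, $P_1$ and $P_2$ are rigid for this frame. The greatest common divisor $N$ of the four entries of $v_1$ and $v_2$ is infinite. Put
$$\tau=d/N,\qquad\tau_1=v_1/N,\qquad\tau_2=v_2/N.$$

Among all $(t,w)$ such that $1\le t\le N$ and $w$ is an expression of $t\tau$ on $P_3$, choose one minimizing $t\|w\|^{73}$. Corollary~\ref{c:newstep} applies to $\tau$ and to $t\tau$, since both have expressions that are $O(V)$ on $P_1$ and on $P_2$. By part~(b) of that corollary, for small infinite $q$,
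$$t\|w\|^{73}\lesssim q^{72}(\Omega/q)^{73}\ll\Omega^{73}.$$
So $\|w\|\ll\Omega$, and by part~(a), $(t\tau;t\tau_1,t\tau_2,w)$ is a frame. Let $V'$ be its box. By Theorem~\ref{t:short},
$$t\tau=\pi(u_1+u_2+u_3),$$
where $u_m$ is supported on $P_m$ and is $o(V')$.

The integer $\theta=\pi(u_1)$ has the expressions $u_1$ and $t\tau_2-u_2-u_3$, so Corollary~\ref{c:newstep} applies to it in the new frame. Thus, for small infinite $q$, some $s\theta$ with $1\le s\le(2q)^{72}$ has an expression $w'$ on $P_2$ of size $\ll\Omega$. Since $t\le N$, we have $u_1=o(V)$, so $su_1=O(V)$ when $q$ is small enough. By rigidity, $(su_1,w')$ is a multiple of the primitive vector $(\tau_1,\tau_2)$, hence an integer multiple. The least positive $s$ for which $su_1$ is an integer multiple of $\tau_1$ is therefore below every positive infinite integer, and so it is finite.

The same argument applies to $u_2$. We obtain a finite $M\ge1$ with $Mu_1=k_1\tau_1$ and $Mu_2=k_2\tau_2$, where $k_1,k_2\ll t$. Setting $k=k_1+k_2$, we have
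$$k\tau=\pi\big(M(w-u_3)\big).$$
If $k=0$, then $u_3$ is an expression of $t\tau$ on $P_3$ with $\|u_3\|\ll\|w\|$. If $k\ne0$, then $|k|\tau$ has an expression on $P_3$ of size $\lesssim\|w\|$, and $1\le|k|\ll t$. Both contradict the choice of $(t,w)$. Hence the sequence in Notation~\ref{n:ultra} does not exist.
\end{proof}

\begin{cor}
There is an absolute constant that bounds the type of every almost symmetric or nearly Gorenstein numerical semigroup with six generators.
\end{cor}

\begin{proof}
Take $r=1$ in Theorem~\ref{t:main}.
\end{proof}

\section{An example with three pairs}\label{sec:example}

We return to ordinary integers. Linear families with the shape described in Theorem~\ref{t:pairs} do occur when the radius is small, as the following semigroup from \cite[Example~19]{mo5} shows.

\begin{example}
The semigroup $S=\langle455,497,574,589,631,708\rangle$ is almost symmetric, with $F=7846$ and type $14$. Its pseudo-Frobenius numbers include $f_j=3923+134j$ for $|j|\le3$, and
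\begin{align*}
f_j+455&=(5-j)\cdot497+(3+j)\cdot631,\\
f_j+497&=(4-j)\cdot574+(3+j)\cdot708,\\
f_j+574&=(6-j)\cdot455+(3+j)\cdot589.
\end{align*}
Replacing $j$ by $j+1$ on the right gives factorizations of $f_j+589$, $f_j+631$ and $f_j+708$. Take $r=1$ and $F_i=F$. Since $F-f_j=f_{-j}$, these factorizations form a linear family of step $134$ and radius $3$. The three pairs correspond to the generators $\{455,589\}$, $\{497,631\}$ and $\{574,708\}$. Thus $C(1)\ge14$, while Theorem~\ref{t:main} shows that the example cannot be extended to nearly Gorenstein semigroups with six generators and arbitrarily long progressions.
\end{example}

\end{document}
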